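# Extremal unimodular Eisenstein lattices beyond rank 15

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abdukhalikov and Scharlau classified the unimodular Hermitian lattices over the Eisenstein integers in ranks 14 and 15, and in particular the extremal ones. We decide whether extremal lattices exist in several higher ranks. They exist in ranks 22 and 23, which gives extremal 3-modular lattices of minimum 8 in dimensions 44 and 46. They do not exist in ranks 19 and 25, nor in any rank $6\cdot3^r+1$ or $6\cdot4^r+1$ with $r\ge1$. No computer calculation is needed.

## 1. Introduction

Let $\omega=e^{2\pi i/3}$, $\mathcal O=\mathbb Z[\omega]$ and $\theta=\omega-\omega^2=\sqrt{-3}$. Hermitian forms are positive definite and linear in the first variable. The *norm* of a vector $x$ is $(x,x)$, and $\operatorname{Tr}z=z+\bar z$.

A unimodular $\mathcal O$-lattice $L$ of rank $n$, with the form $\operatorname{Tr}(x,y)$, is an even 3-modular $\mathbb Z$-lattice of dimension $2n$. The theory of modular forms gives
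$$\min L\le\lfloor n/6\rfloor+1$$
[Qu, SS], and $L$ is called *extremal* if equality holds.

**Known results.**

- Feit [Fe] classified the unimodular lattices of rank at most 12. In this range extremal lattices exist except in ranks 7 and 12.
- Abdukhalikov [Ab] classified rank 13, and Abdukhalikov and Scharlau [AS] classified ranks 14 and 15. These ranks contain 1, 1 and 2 extremal lattices.
- Extremal lattices are known in ranks 16 and 17; see [Sc, SS].
- The 40-dimensional 3-modular lattice of Bachoc and Nebe [BN], related to the Mathieu group $M_{22}$, gives an extremal lattice of rank 20.
- There are no extremal lattices in sufficiently large rank [SS].

See [Jü, Ne] for extremal modular lattices in general. To my knowledge, the existence question was open in ranks 18, 19 and 21–25.

**New results.**

**Theorem A.** *There are unimodular $\mathcal O$-lattices of minimum 4 in ranks 22 and 23. Hence there are extremal even 3-modular lattices of minimum 8 in dimensions 44 and 46.*

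**Theorem B.** *Let $m=3^r$ or $m=4^r$ with $r\ge1$. Every unimodular $\mathcal O$-lattice of rank $6m+1$ has minimum at most $m$. Thus there is no extremal lattice in ranks*
$$19,\ 25,\ 55,\ 97,\ 163,\ 385,\ \dots$$
*The largest minimum in rank 19 is exactly 3.*

I know of no earlier extremal 3-modular lattice in dimension 44 or 46, with or without a complex structure. For large $r$, Theorem B is covered by [SS], so its interest lies in the first cases.

The existence question is now answered in all ranks up to 25 except 18, 21 and 24. New entries are in bold.

| rank | 13–17 | 18 | 19 | 20 | 21 | 22 | 23 | 24 | 25 |
|---|---|---|---|---|---|---|---|---|---|
| extremal minimum | 3 | 4 | 4 | 4 | 4 | 4 | 4 | 5 | 5 |
| attained | yes | ? | **no** | yes | ? | **yes** | **yes** | ? | **no** |

These theorems extend the part of [AS] that concerns extremal lattices. I do not extend its list of all unimodular lattices to rank 16, and I do not classify the extremal lattices of ranks 22 and 23. Theorem B concerns Hermitian lattices only.

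**Methods.** Theorem A uses Construction A over $\mathcal O/4\mathcal O$, studied by Chua and Solé [CS]. Lemma 1 is the Hermitian analogue of a standard criterion for $\mathbb Z_4$-codes, used for example in [Ha]. The new ingredients are the two codes and the choice of lift in rank 22.

Theorem B starts from Venkov's method of harmonic theta series [BV]. Integrality of design moments is a familiar source of obstructions [BMV]. In ranks 19 and 25 the moments are integers, and the contradiction comes from finer congruences at the primes 2 and 3.

## 2. Lattices from quaternary codes

Identify $\mathcal O/2\mathcal O$ with $\mathbb F_4$, so that complex conjugation induces $x\mapsto x^2$. Give $\mathcal O^n$ and $\mathbb F_4^n$ the form $\sum x_i\bar y_i$.

Call a linear code $C\subset\mathbb F_4^n$ *even* if all its weights are even. Then $(c,c)=0$ for all $c\in C$, and polarization gives $C\subset C^\perp$. Let $d$ and $d^\perp$ be the minimum weights of $C$ and $C^\perp$. The number $d^\perp$ is the least number of linearly dependent columns of a generator matrix of $C$.

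**Lemma 1.** *Let $C$ be even, with basis $c_1,\dots,c_k$. Let $0\le j\le k$, and let $w_1,\dots,w_j\in\mathcal O^n$ be lifts of $c_1,\dots,c_j$ whose Gram matrix is zero modulo 4. Then there is a lattice $\Lambda\subset\mathcal O^n$ containing $w_1,\dots,w_j$ such that:*

1. *$L=\frac12\Lambda$ is unimodular;*
2. *the reduction of $\Lambda$ modulo 2 is $C$;*
3. *every nonzero $z\in\Lambda\cap2\mathcal O^n$ has $(z,z)\ge4\min(4,d^\perp)$.*

*In particular $\min(4,d^\perp,\lceil d/4\rceil)\le\min L\le4$.*

*Proof.* Suppose $j<k$, and let $w$ be any lift of $c_{j+1}$. The numbers $(w,w_i)$ and $(w,w)$ are divisible by 2. The $c_i$ are independent and $\operatorname{Tr}:\mathbb F_4\to\mathbb F_2$ is onto, so there is $y\in\mathcal O^n$ with
$$(y,w_i)\equiv\tfrac12(w,w_i)\quad(i\le j),\qquad \operatorname{Tr}(y,w)\equiv\tfrac12(w,w)\pmod 2 .$$
With $w_{j+1}=w+2y$ the Gram matrix is still zero modulo 4. So we may assume $j=k$. Put
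$$\Lambda_0=\{2y:\ y\bmod2\in C^\perp\},\qquad \Lambda=\Lambda_0+\sum_i\mathcal Ow_i .$$
All inner products in $\Lambda$ lie in $4\mathcal O$, and (2) holds.

Since the $c_i$ are independent and $C\subset C^\perp$, we have $\Lambda\cap2\mathcal O^n=\Lambda_0$. Thus $|\Lambda/4\mathcal O^n|=|C|\,|C^\perp|=4^n$. The Hermitian determinant of $\Lambda$ is therefore $[\mathcal O^n:\Lambda]=4^n$, which proves (1).

If $0\ne2y\in\Lambda_0$, then either $y\in2\mathcal O^n$ or $y$ has at least $d^\perp$ nonzero entries. This proves (3).

A vector of $\Lambda\setminus\Lambda_0$ has norm at least $d$, and its norm is divisible by 4. Finally $(2,0,\dots,0)\in L$. ∎

## 3. Rank 23

The group $\mathbb F_4^*\mathbb F_8^*$ has index 3 in $\mathbb F_{64}^*$. Choose $\gamma\in\mathbb F_{64}^*$ outside it. In the five-dimensional $\mathbb F_4$-space $\mathbb F_4^2\oplus\mathbb F_{64}$ take the 23 points
$$(1,0;\eta),\quad(0,1;\eta),\quad(1,1;\gamma\eta)\quad(\eta\in\mathbb F_8^*),\qquad(1,\omega;0),\quad(1,\omega^2;0).$$
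They form five *fibres*, of sizes $7,7,7,1,1$, over the five points of the projective line over $\mathbb F_4$.

Let $\operatorname{tr}:\mathbb F_{64}\to\mathbb F_4$ be the trace. Let $C_{23}$ be the code obtained by evaluating at these points the linear forms
$$(s_1,s_2;x)\longmapsto\lambda_1s_1+\lambda_2s_2+\operatorname{tr}(ux),\qquad\lambda=(\lambda_1,\lambda_2)\in\mathbb F_4^2,\quad u\in\mathbb F_{64}.$$

**Proposition 2.** *The code $C_{23}$ is even, with $d\ge14$ and $d^\perp\ge4$.*

*Proof. Dual distance.* Suppose that at most three of the points satisfy a linear relation with all coefficients nonzero.

Suppose first that they lie in one fibre. Then the coefficients sum to zero. Two distinct points cannot satisfy such a relation. For three points the coefficients are $1,\omega,\omega^2$ in some order, and
$$0=\eta_1+\omega\eta_2+\omega^2\eta_3=(\eta_1+\eta_3)+\omega(\eta_2+\eta_3).$$
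Since $\omega\notin\mathbb F_8$, the points coincide, a contradiction.

If they lie in exactly two fibres, one of these contains just one of the points. Projection to $\mathbb F_4^2$ shows that its coefficient is zero.

So they lie in three different fibres. The last coordinate of the relation gives one of the following equations, with $\eta,\eta',\eta''\in\mathbb F_8^*$.

| fibres involved | equation |
|---|---|
| the three large fibres | $\eta+\eta'=\gamma\eta''$ |
| the first two and a singleton | $\eta=\omega^{\pm1}\eta'$ |
| the third, another large fibre and a singleton | $\gamma\eta'\in\mathbb F_4^*\eta$ |
| a large fibre and both singletons | $\eta=0$ |

Each is impossible. Hence $d^\perp\ge4$.

*Weights.* Let $h$ be the number of zero entries of the word given by $(\lambda,u)\neq0$. We show that $h$ is odd and at most 9. If $u=0$, then $h$ is 7 or 1.

Let $u\ne0$. Consider the $\mathbb F_2$-linear maps $\mathbb F_8\to\mathbb F_4$ given by
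$$\varphi(\eta)=\operatorname{tr}(u\eta),\qquad\psi(\eta)=\operatorname{tr}(u\gamma\eta).$$
Both are nonzero, because $\mathbb F_8$ spans $\mathbb F_{64}$ over $\mathbb F_4$.

Under the trace form of $\mathbb F_{64}/\mathbb F_2$, the subspace $\mathbb F_8$ is its own orthogonal complement. So $\varphi$ fails to be onto exactly when $cu\in\mathbb F_8$ for some $c\in\mathbb F_4^*$, that is, when $u\in\mathbb F_4^*\mathbb F_8^*$. The same holds for $\psi$ and $u\gamma$. By the choice of $\gamma$, at least one of $\varphi,\psi$ is onto.

The zeros in the three large fibres are the solutions $\eta\in\mathbb F_8^*$ of
$$\varphi(\eta)=\lambda_1,\qquad\varphi(\eta)=\lambda_2,\qquad\psi(\eta)=\lambda_1+\lambda_2 .$$
On $\mathbb F_8^*$, a surjective map takes the value 0 once and every other value twice. A map with image $\{0,g\}$ takes the value 0 three times and the value $g$ four times.

Thus each of the five fibres contains an odd number of zeros exactly when $\lambda$ vanishes at its base point. This happens for one fibre or for all five, so $h$ is odd. For the bound there are three cases.

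- If $\lambda=0$, then $h\le3+3+1+2=9$.
- If $\lambda$ vanishes at neither singleton, then $h\le4+4+2$. Since $h$ is odd, $h\le9$.
- If $\lambda\ne0$ vanishes at a singleton, then $\lambda_1,\lambda_2$ are distinct and nonzero. The first two fibres then contain at most 4 zeros together, so $h\le4+4+1=9$. ∎

Lemma 1 with $j=0$ now gives a unimodular lattice of rank 23 and minimum 4.

## 4. Rank 22

Here the code has some words of weight 12, so the lift must be chosen with care. Put
$$B=\begin{pmatrix}-\omega&\theta&\theta\\ \theta&-\omega&\theta\\ \theta&\theta&-\omega\end{pmatrix},\qquad\text{so that}\quad BB^*=B^*B=7I_3 .$$
The rows $r_1,r_2,r_3$ of $(I_3\mid B)$ have Gram matrix $8I_3$. Modulo 2, the matrix $B$ has diagonal entries $\omega$ and off-diagonal entries 1, and all its minors are nonzero. So the rows reduce to a basis of a self-dual $[6,3,4]$ code $H$, the hexacode.

**Lemma 3.** *No vector of $\mathcal O^6$ with four unit entries and two zero entries is orthogonal modulo 4 to $r_1,r_2,r_3$.*

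*Proof.* Let $(x\mid y)$ be such a vector, with $x,y\in\mathcal O^3$. Then $x\equiv-yB^*$, and hence $y\equiv xB\pmod4$. An element congruent modulo 4 to zero or to a unit cannot have norm 3, 4, 7 or 12.

If $x$ has weight 1, then $xB$ has an entry of norm 3. If $y$ has weight 1, then $yB^*$ has one. So $x$ has weight 2. After permuting coordinates and multiplying by a unit, $x=(1,e,0)$ with $e$ a unit. Then
$$xB=\bigl(-\omega+e\theta,\ \ \theta-e\omega,\ \ (1+e)\theta\bigr).$$

- For $e=1,\omega,\omega^2$ the third entry has norm $12,3,3$.
- For $e=-1,-\omega$ the first entry has norm $7,4$.
- For $e=-\omega^2$ the second entry has norm 4.

Each case is a contradiction. ∎

Let $p_1,\dots,p_6\in\mathbb F_4^3$ be the columns of $(I_3\mid B)$ modulo 2. Any three of them are independent. The words of $H$ that vanish in the last two places are the multiples of one word $(g_1,g_2,g_3,g_4,0,0)$, with all $g_j\ne0$.

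Let $Z\subset\mathbb F_{16}^*$ be the subgroup of order 5, so that $\mathbb F_{16}^*=\mathbb F_4^*\times Z$. In $\mathbb F_4^3\oplus\mathbb F_{16}$ take the 22 points
$$(p_j;\ g_j\omega^j\zeta)\quad(1\le j\le4,\ \zeta\in Z),\qquad(p_5;0),\quad(p_6;0).$$
They form six fibres, of sizes $5,5,5,5,1,1$. Let $C_{22}$ be the code obtained by evaluating all linear forms at these points.

A word is given by $\lambda=(\lambda_1,\dots,\lambda_6)\in H$ and $u\in\mathbb F_{16}$. Its entry at $(p_j;x)$ is $\lambda_j+\operatorname{tr}(ux)$, where now $\operatorname{tr}z=z+z^4$.

**Proposition 4.** *The code $C_{22}$ is even, with $d\ge12$ and $d^\perp\ge4$. Words with $u\neq0$ have weight at least 14.*

*Proof.* On a coset of $Z$ the norm $z^5$ is a constant $\nu$. The elements of the coset with trace $\alpha$ are roots of $X^2+\alpha X+\nu$, so there are at most two. For $\alpha=0$ there is exactly one, namely the element of $\mathbb F_4^*$ in the coset. For $\alpha\ne0$ they come in conjugate pairs, so there are 0 or 2.

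*Dual distance.* Any three $p_j$ are independent, so a minimal relation among at most three points involves only one fibre. It would give three collinear points of a coset of $Z$ in the affine plane $\mathbb F_{16}$ over $\mathbb F_4$. But the lines of this plane are the sets $\operatorname{tr}(ux)=\alpha$ with $u\ne0$, and these meet a coset in at most two points. Hence $d^\perp\ge4$.

*Weights.* If $u=0$, the word is a hexacode word with each of its first four entries repeated five times. If it is nonzero, its weight is 12, 16, 20 or 22.

Let $u\ne0$, and let $h$ be the number of zero entries. The $j$-th fibre contains an odd number of zeros exactly when $\lambda_j=0$. Since $H$ is even, $h$ is even.

If $\lambda_5,\lambda_6$ are not both zero, then $h\le4\cdot2+1$, so $h\le8$.

Otherwise $\lambda_j=\alpha g_j$ for $j\le4$ and some $\alpha\in\mathbb F_4$. The zeros in the $j$-th fibre are then the solutions of $\operatorname{tr}(u\omega^j\zeta)=\alpha$. For $j=1,2,3$ the elements $u\omega^j\zeta$ run once through $\mathbb F_{16}^*$, so these three fibres contain at most 4 zeros together. Thus $h\le4+2+2=8$. ∎

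**Proof of Theorem A.** Rank 23 was done in §3. Let $\rho:\mathcal O^6\to\mathcal O^{22}$ repeat each of the first four entries five times. Then $(\rho x,\rho y)\equiv(x,y)\pmod4$. So we may apply Lemma 1 to $C_{22}$ with $w_i=\rho r_i$ for $i=1,2,3$.

Suppose that $0\ne z\in\Lambda$ has norm less than 16, hence at most 12. By Lemma 1(3), its reduction modulo 2 is nonzero. By Proposition 4, this reduction has weight 12 and is a repeated hexacode word $\lambda$ of weight 4. So $z$ has unit entries on the support of that word and zero entries elsewhere.

Let $s\in\mathcal O^6$ be obtained by summing the entries of $z$ over each fibre. Units that are congruent modulo 2 agree up to sign, and each fibre has odd size. So $s_j$ is an odd integer times a unit if $\lambda_j\ne0$, and $s_j=0$ otherwise. Thus $s$ is congruent modulo 4 to a vector with four unit entries and two zeros. But
$$(s,r_i)=(z,\rho r_i)\equiv0\pmod4\qquad(i=1,2,3),$$
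contrary to Lemma 3. Hence $\frac12\Lambda$ has minimum 4.

For any unimodular $L$, the form $\operatorname{Tr}(x,y)$ is even, and the dual of $L$ with respect to it is $\theta^{-1}L$. So multiplication by $\theta$ makes $L$ a 3-modular $\mathbb Z$-lattice. For our two lattices its minimum is 8, the extremal value in dimensions 44 and 46. ∎

## 5. A divisibility condition in rank 6μ − 5

Throughout this section $\mu\ge3$, $n=6\mu-5$, and $L$ is a unimodular lattice of rank $n$ with $\min L\ge\mu$. Let $N$ be the number of vectors of norm $\mu$. Let $X$ be a set of representatives of these vectors modulo the six units. Put
$$M_p=\frac N6\cdot\frac{\mu^p}{n(n+1)\cdots(n+p-1)} .$$

**Proposition 5.** *The number $M_2$ is an integer divisible by 18.*

### 5.1 Modular forms

Let $q=e^{2\pi i\tau}$ and
$$a=\sum_{x\in\mathcal O}q^{|x|^2},\qquad b=\sum_{x\in\mathcal O}\omega^{\operatorname{Tr}x}q^{|x|^2},\qquad c=\sum_{x\in\theta^{-1}+\mathcal O}q^{|x|^2}.$$
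Then $a\in1+6q\mathbb Z[[q]]$ and $c\in3q^{1/3}(1+q\mathbb Z[[q]])$. For $f$ of weight $k$ put
$$(Wf)(\tau)=(-i\sqrt3\,\tau)^{-k}f\bigl(-1/(3\tau)\bigr).$$
We use the following standard facts; see [Eb, Chapters 3 and 5] and [BB].

**(F1)** The ring of modular forms for $\Gamma(3)$ is the polynomial ring $\mathbb C[a,c]$, with $a,c$ of weight 1. Moreover $a^3=b^3+c^3$, $Wa=a$, $Wb=c$ and $Wc=b$.

**(F2)** Let $P$ be a harmonic polynomial on $\mathbb C^n$ of bidegree $(p,p)$ in $(y,\bar y)$. Then $\Theta_P=\sum_{y\in L}P(y)q^{(y,y)}$ is a form of weight $n+2p$ in $\mathbb C[a,c^3]$, and $W\Theta_P=(-1)^p\Theta_P$.

**(F3)** For $v\in L$, the series $S_v=\sum_{y\in v/\theta+L}q^{(y,y)}$ is a form of weight $n$ for $\Gamma(3)$, and
$$WS_v=T_v:=\sum_{y\in L}\omega^{\operatorname{Tr}(y,v)}q^{(y,y)} .$$

**(F4)** $a={}_2F_1(\frac13,\frac23;1;c^3/a^3)$.

The formulas for $W$ are Poisson summation. For the sign in (F2), note that $(2/\sqrt3)^{1/2}L$ has Euclidean dual equal to $i$ times itself, and that $P(iy)=P(y)$. The Fourier transform contributes the factor $i^{-2p}$.

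Put
$$\Delta=\frac{b^3c^3}{27},\qquad t=\frac{c^3}{27a^3},\qquad s=\frac{\Delta}{a^6}=t(1-27t).$$
Both $t$ and $s$ lie in $q+q^2\mathbb Z[[q]]$, so $\mathbb Z[[q]]=\mathbb Z[[t]]=\mathbb Z[[s]]$. We write $[t^k]f$ for the coefficient of $t^k$ in $f$.

### 5.2 Moments

**Lemma 6.** *For $1\le p\le3$ and any vectors $u_i,v_i$,*
$$\sum_{y\in X}\prod_{i=1}^p(y,u_i)(v_i,y)=M_p\operatorname{per}\bigl((v_i,u_j)\bigr)_{i,j},\tag{1}$$
*where $\operatorname{per}$ is the permanent. The numbers $M_1,M_2,M_3$ are integers.*

*Proof.* Let $P$ be harmonic of bidegree $(p,p)$ with $1\le p\le3$. Then $\Theta_P=O(q^\mu)$, so $c^{3\mu}$ divides $\Theta_P$ in $\mathbb C[a,c^3]$. Applying $W$ shows that $b^{3\mu}$ divides it too. Hence $\Theta_P=\Delta^\mu f$, where $f$ has weight $2p-5$.

For $p\le2$ this forces $f=0$. For $p=3$ the form $f$ is a multiple of $a$, so $W\Theta_P=\Theta_P$. By (F2), $\Theta_P=0$ again.

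Thus $\sum_{y\in X}P(y)=0$ for all these $P$. By harmonic decomposition, a polynomial of bidegree $(p,p)$ with $p\le3$ sums over $X$ to $|X|$ times its mean on the sphere of norm $\mu$. For the polynomial in (1), this mean is the permanent times $\mu^p/(n(n+1)\cdots(n+p-1))$. This proves (1).

Now take the $u_i$ from a basis of $L$ and the $v_i$ from the dual basis, which also lies in $L$. The permanent is 1, so $M_p\in\mathcal O\cap\mathbb Q=\mathbb Z$. ∎

### 5.3 Proof that 2 divides $M_2$

Take dual bases $(u_i)$ and $(v_i)$ of $L$, and consider
$$\Sigma=\sum_{y\in X}(y,u_1)^2(v_1,y)^2(y,v_2)(u_2,y).$$
By (1), $\Sigma$ is $M_3$ times the permanent of a matrix over $\mathcal O$ with two equal rows. So $\Sigma\in2\mathcal O$.

On the other hand, $z^2\equiv\bar z\pmod2$ for all $z\in\mathcal O$. Using (1) again,
$$\Sigma\equiv\sum_{y\in X}(u_1,y)(y,v_1)(y,v_2)(u_2,y)=M_2\pmod2 .$$
Hence $M_2$ is even.

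### 5.4 Proof that 9 divides $M_2$

For $v\in L$ let $w(v)$ be the number of $y\in X$ with $(y,v)\notin\theta\mathcal O$.

The space $L/\theta L$ is a nondegenerate quadratic space over $\mathbb F_3$ of dimension at least 2, so it represents both $1$ and $-1$. Multiplying suitable vectors by 1, 2 or 4, we find $v_+,v_-\in L$ with $(v_\pm,v_\pm)\equiv\pm1\pmod9$. We compute $w(v_+)+w(v_-)$ modulo 27 in two ways.

*First computation.* The integer $k=|(y,v)|^2$ is $0$ modulo 3 if $(y,v)\in\theta\mathcal O$, and $1$ modulo 3 otherwise. In these two cases
$$3k^2-2k^3=1-(k-1)^2(2k+1)$$
is respectively $0$ and $1$ modulo 27. With $\nu=(v,v)$, formula (1) therefore gives
$$w(v)\equiv6\nu^2M_2-12\nu^3M_3\pmod{27}.$$
Hence
$$w(v_+)+w(v_-)\equiv12M_2\pmod{27}.\tag{2}$$

*Second computation.* Let $v\in L$, and let $\varepsilon\in\{0,1,-1\}$ be the residue of $(v,v)$ modulo 3. The exponents of $q$ in $S_v$ lie in $\varepsilon/3+\mathbb Z$. By (F1) and (F3),
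$$S_v=\sum_{0\le j\le n,\ \ j\equiv\varepsilon\ (3)}\lambda_ja^{n-j}c^j .$$
The series $S_v$ has integer coefficients, and $3^{-j}a^{n-j}c^j\in q^{j/3}(1+q\mathbb Z[[q]])$. Induction on $j$ gives $3^j\lambda_j\in\mathbb Z$.

Put $\beta=b/a=(1-27t)^{1/3}$ and $j_0=3\mu-3+\varepsilon$. Applying $W$ gives
$$a^{-n}\beta^{-j_0}T_v=\sum_j\lambda_j(1-27t)^{(j-j_0)/3}.\tag{3}$$

A term with $j\ge j_0$ is a polynomial in $t$ of degree at most $(3\mu-2-\varepsilon)/3<\mu$. A term with $j<j_0$ has $j\le3\mu-5$. Its coefficient of $t^\mu$ is an integer multiple of $3^{3\mu}\lambda_j$, hence of $3^5$. So the coefficient of $t^\mu$ in (3) is divisible by 243.

The six unit multiples of $y\in X$ contribute $6q^\mu$ to $T_v$ if $(y,v)\in\theta\mathcal O$, and $-3q^\mu$ otherwise. Therefore
$$T_v=1+(N-9w(v))t^\mu+O(t^{\mu+1}).$$
With $G=a^{-n}(1-27t)^{1-\mu}$ we obtain
$$9w(v)\equiv N+[t^\mu]\,G\beta^{-\varepsilon}\pmod{243}.$$
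Add these congruences for $v_+$ and $v_-$, and subtract twice the one for $v=0$. Since $w(0)=0$,
$$9\bigl(w(v_+)+w(v_-)\bigr)\equiv[t^\mu]\,G\beta^{-1}(\beta-1)^2\pmod{243}.$$

The coefficient of $t^k$ in $\beta$ has 3-adic valuation $2k-\operatorname{ord}_3(k!)$. So $\beta\equiv1-9t\pmod{27}$, and $(\beta-1)^2\equiv81t^2\pmod{243}$. Also $G\beta^{-1}\equiv1\pmod3$. The right side is therefore congruent to $[t^\mu]\,81t^2$, which is zero because $\mu\ge3$.

Thus 27 divides $w(v_+)+w(v_-)$. By (2), 9 divides $M_2$. This completes the proof of Proposition 5. ∎

## 6. Proof of Theorem B

Let $\mu=m+1$ and $n=6m+1=6\mu-5$. Suppose that $L$ is unimodular of rank $n$ with $\min L\ge\mu$. We compute $M_2$ and contradict Proposition 5.

**A formula for $M_2$.** The involution $W$ fixes $a$ and negates $b^3-c^3$, whose square is $a^6-108\Delta$. So its fixed ring in $\mathbb C[a,c^3]$ is $\mathbb C[a,\Delta]$. Hence $a^{-n}\Theta_1$ is a polynomial in $s$ of degree less than $\mu$. Since $\Theta_1=1+Ns^\mu+\cdots$, we get $N=-[s^\mu]a^{-n}$. Differentiating with respect to $s$ gives $\mu N=nR$, and so
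$$M_2=\frac{\mu R}{6(n+1)},\qquad\text{where}\quad R=[s^\mu]\Bigl(s\frac{da}{ds}\,a^{-n-1}\Bigr).\tag{4}$$

By (F4) and Gauss's quadratic transformation, $a={}_2F_1(\frac16,\frac13;1;108s)$. Thus
$$a=\sum_{k\ge0}a_ks^k=1+6s+252s^2+15288s^3+\cdots,\qquad a_k=\frac{6^k}{k!^2}\prod_{j=0}^{k-1}(6j+1)(3j+1).$$
In particular
$$\mu a_\mu=6a_m\,\frac{(6m+1)(3m+1)}{m+1}.\tag{5}$$
Let $\sigma_p(k)$ be the sum of the digits of $k$ in base $p$. Legendre's formula for $\operatorname{ord}_p(k!)$ gives
$$\operatorname{ord}_3a_k=\sigma_3(k),\qquad\operatorname{ord}_2a_k=\sigma_2(k)+\operatorname{ord}_2\binom{-1/3}{k}.\tag{6}$$
Write $a^{-n-1}=\sum_i e_is^i$, so that $R=\sum_{k=1}^\mu ka_ke_{\mu-k}$.

**The case $m=3^r$.** Since $a\equiv1\pmod3$, we have $e_i\equiv-(n+1)a_i\pmod9$ for $i\ge1$. In particular $3\mid e_i$ for $i\ge1$. By (6), $9\mid ka_k$ for every $k\ge2$. Hence
$$R\equiv\mu a_\mu-6(n+1)a_m\pmod{27}.$$
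By (6), $\operatorname{ord}_3a_m=1$, so (5) gives $\mu a_\mu\equiv6a_m\pmod{27}$. Thus $R\equiv-6na_m\pmod{27}$, and $\operatorname{ord}_3R=2$.

Both $\mu$ and $n+1$ are prime to 3, so (4) gives $\operatorname{ord}_3M_2=1$. This contradicts Proposition 5.

**The case $m=4^r$.** Since $a\equiv1\pmod2$ and $n+1$ is even, $4\mid e_i$ for $i\ge1$. Hence $R\equiv\mu a_\mu\pmod8$.

In $\mathbb Z_2$ we have $-1/3=1+4+4^2+\cdots$, so $\binom{-1/3}{4^r}$ is odd by Lucas's theorem. By (6), $\operatorname{ord}_2a_m=1$. Then (5) gives $\operatorname{ord}_2R=2$.

Since $\mu$ is odd and $6(n+1)=12(3m+1)$ has valuation 2, the number $M_2$ is odd. This contradicts Proposition 5.

The first values of (4) are shown below. Rank 13, where an extremal lattice exists, satisfies the condition.

| $n$ | $N$ | $M_2$ | divisible by 18 |
|---|---|---|---|
| 13 | 21840 | 180 | yes |
| 19 | 490770 | 3444 | no |
| 25 | 10171980 | 65205 | no |

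**Minimum 3 is attained in rank 19.** An elliptic quadric in $\mathrm{PG}(3,4)$ has 17 points, no three collinear, and meets every plane in 1 or 5 points. Choose two skew secant lines. On each of them, replace the two points of the quadric by the other three points of the line. This gives 19 distinct points.

Each of the two replacements changes the number of points on any plane by $\pm1$. So every plane contains an odd number of the 19 points, and at most 7. The code with these points as columns is therefore even, with $d\ge12$ and $d^\perp\ge3$. Lemma 1 gives a unimodular lattice of rank 19 and minimum at least 3. ∎
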